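\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cell}{\operatorname{cell}}
\numberwithin{equation}{section}

\title{Hitting Arithmetic Progressions Below the Logarithmic Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $f(N,k)$ be the least number of points needed to meet all $k$-term arithmetic progressions in an interval of $N$ integers. The classical construction exceeds the trivial lower bound $\lfloor N/k\rfloor$ by a factor of order $\log N/\log k$, and gives no sparse set once $N\ge k^k$. We prove that
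\[
 f(N,k)\le\frac Nk\exp\left(C(\log k)^{1/2}(\log\log N)^{1/4}\right).
\]
Hence $f(N,k)=Nk^{-1+o(1)}$ for all $k\le N\le\exp(k^{o(\log k)})$, and in particular when $k$ is any fixed positive power of $\log N$. If $k\ge(\log N)^\varepsilon$ and every progression must be met $\ell\ge k^\varepsilon$ times, we show that the minimum has order exactly $\ell N/k$.
\end{abstract}

\section{Introduction}

Let $[N]_0=\{0,\ldots,N-1\}$ and $2\le k\le N$. A \emph{hitting set} is a subset of $[N]_0$ that contains a term of each nonconstant $k$-term arithmetic progression in $[N]_0$. We write $f(N,k)$ for the least size of a hitting set, and $f_\ell(N,k)$ for the least size of a set containing at least $\ell$ terms of each such progression. Passing to complements gives
\[
 r_k(N)=N-f(N,k),
\]
where $r_k(N)$ is the extremal function in Szemer\'edi's theorem~\cite{Szemeredi}. That theorem says that hitting sets have density tending to $1$ when $k$ is fixed; see~\cite{Gowers,OpenAIAP} for quantitative forms. The progression-free sets of Behrend~\cite{Behrend}, Rankin~\cite{Rankin}, and O'Bryant~\cite{OBryant} also belong to that regime, and they have small density.

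We study the opposite regime, in which hitting sets are sparse. Splitting $[N]_0$ into intervals of length $k$ shows that
\begin{equation}\label{eq:trivial}
 f_\ell(N,k)\ge\ell\lfloor N/k\rfloor,
\end{equation}
and the basic question is how short the progressions can be before this bound ceases to be close to the truth. Answering questions of Erd\H{o}s, Brown and Freedman~\cite{BrownFreedman} showed that $f(N,k)\ll_\varepsilon N/k$ for $k\ge N^\varepsilon$, and that $f(N,k)=o(N)$ for $k\ge\log N$. Truss~\cite{Truss}, Xu~\cite{Xu}, and Korsky~\cite{Korsky} obtained finer estimates at $N=k^2$. The last of these papers was our starting point.

For general $N$ and $k$, the best upper bound we know of comes from a construction recorded by Erd\H{o}s and Tur\'an~\cite{ErdosTuran} in 1936. If $q\in(k/2,k]$ is prime, the integers having a base-$q$ digit equal to $q-1$ form a hitting set, so
\begin{equation}\label{eq:digits}
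 f(N,k)\ll\frac Nk\cdot\frac{\log N}{\log k}.
\end{equation}
This is $o(N)$ only for $N=k^{o(k)}$. Recent work on van der Waerden numbers stops at a similar scale. Fox and Hunter~\cite{FoxHunter} construct sparse sets containing a fixed fraction of every $k$-term progression when $N\le2.5^k$, and the two-coloring in~\cite{OpenAIvdW} yields a hitting set of density at most $1/2$ when $N\le k^{ck}$. Fox and Hunter also point out a bottleneck: for $r\le k^{O(1)}$, they know no set of density even $1/r$ without $k$-term progressions in an interval of length $r^{(1+\Omega(1))k\log k}$.

We show that~\eqref{eq:trivial} is nearly sharp in much longer intervals.

\begin{theorem}[Hitting sets]\label{thm:main}
There is an absolute constant $C$ such that, for all $N\ge16$ and $2\le k\le N$,
\[
 f(N,k)\le\frac Nk\exp\left(C(\log k)^{1/2}(\log\log N)^{1/4}\right).
\]
Consequently $f(N,k)=Nk^{-1+o(1)}$ whenever $\log\log N=o((\log k)^2)$.
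\end{theorem}

\begin{theorem}[Multiple hitting sets]\label{thm:multiple}
For every $0<\varepsilon<1$ there is a constant $C_\varepsilon$ such that
\[
 \ell\lfloor N/k\rfloor\le f_\ell(N,k)\le C_\varepsilon\frac{\ell N}k
\]
whenever $(\log N)^\varepsilon\le k\le N$ and $k^\varepsilon\le\ell\le k$.
\end{theorem}

Theorem~\ref{thm:main} determines the exponent of $k$ for $N$ up to $\exp(k^{o(\log k)})$, whereas~\eqref{eq:digits} does so only up to $\exp(k^{o(1)})$. For example, for every fixed $\alpha>0$,
\[
 f\bigl(N,\lfloor(\log N)^\alpha\rfloor\bigr)=\frac N{(\log N)^{\alpha+o(1)}}.
\]
In Erd\H{o}s's case $\alpha=1$, the bound~\eqref{eq:digits} is $O(N/\log\log N)$, and for $\alpha<1$ it is vacuous. The theorem also shows that, for an absolute constant $C'$,
\[
 r_k(N)=(1-o(1))N\qquad\text{whenever}\qquad k\ge\exp\bigl(C'\sqrt{\log\log N}\bigr).
\]
Theorem~\ref{thm:multiple} is an analogue of the Brown--Freedman theorem with $(\log N)^\varepsilon$ in place of $N^\varepsilon$. A random set gives the same conclusion only when $\ell\gg\log N$.

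The construction takes place modulo a prime, and it meets progressions that wrap around as well.

\begin{theorem}[Prime moduli]\label{thm:prime}
There is an absolute constant $C$ such that, for every prime $p\ge17$ and $2\le k<p$, some $A\subset\F_p$ with
\[
 |A|\le\frac pk\exp\left(C(\log k)^{1/2}(\log\log p)^{1/4}\right)
\]
meets every $k$-term progression of nonzero difference in $\F_p$.
\end{theorem}

Equivalently, no nonzero dilate of $A$ misses $k$ consecutive residues. In the other direction, Shakan~\cite{Shakan} proved that every $A\subset\F_p$ with $|A|>1$ has a dilate with a gap of length at least $2p/|A|-2$.

The proof starts from the Behrend--Rankin map, which sends an integer to the sum of the squares of its $s$ digits. This shortens the integer by a factor of about $s/2$. If no carries occur, it also turns a nonconstant polynomial sequence of degree at most $D$ into one of degree at most $2D$, so it can be iterated. Behrend and Rankin prevent carries by discarding almost every integer. We instead construct a very sparse set that meets every sequence in which a carry occurs.

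To do so, we follow the sequence on a torus divided into cells. A sequence that visits many cells is met by a sparse random union of cells. Any other sequence is nearly periodic, and after a dilation its period $q$ is either $1$ or large. Period $1$ means that there are no carries, unless the whole sequence lies near a cell boundary. For large $q$, random cells of density about $1/q$ suffice, but this may be far more than $1/k$. The main point is that we need not keep these cells whole. Each visited cell contains a subsequence of length about $k/q$, so we keep only the part of the cell lying in a recursively constructed hitting set for that length. The density is then about $(1/q)(q/k)=1/k$. Thus the construction is a double recursion, in which each step shortens either the integers or the sequence.

Several ingredients come from earlier work. Besides the iteration of Behrend and Rankin, we use a least-common-multiple dilation and a strip around the cut of the circle, which Fox and Hunter~\cite{FoxHunter} used to meet progressions that wrap around. The two-coloring in~\cite{OpenAIvdW} uses random choices on the cells of a torus of growing dimension, counts cell patterns by hyperplane arrangements, removes the small primes from periods by a dilation, and applies a squared norm once. Section~\ref{sec:torus} adapts those tools to polynomial sequences. The new step is the double recursion of Section~\ref{sec:construction}, which keeps the density near $1/k$ through many applications of the squared norm.

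Theorem~\ref{thm:main} improves on~\eqref{eq:digits} once $\log\log N$ exceeds a large multiple of $(\log k)^{2/3}$. It gives nothing new when $N$ is a fixed power of $k$, and in particular it does not decide Korsky's conjecture~\cite{Korsky} that $f(n^2,n)=(2-o(1))n$. At the other end, the doubling of degrees limits us to $O(\log k)$ iterations, which leaves the following question open.

\begin{question}
Is there a constant $C$ such that $f(N,k)=o(N)$ whenever $k\ge(\log\log N)^C$?
\end{question}

Section~\ref{sec:torus} collects the facts about polynomial sequences, Section~\ref{sec:construction} gives the construction, and Section~\ref{sec:bounds} deduces the three theorems. Logarithms are to base $e$, and $\{y\}$ denotes the fractional part of $y$.

\section{Polynomial Sequences on a Torus}\label{sec:torus}

The \emph{cost} of a random subset $S$ of a finite set is $\max_x\Pr(x\in S)$. Cost is subadditive under unions, submultiplicative under intersections of independent sets, and does not increase under preimages. The last property is our reason for working with random sets, since the maps we use are far from equidistributed. The hitting properties of our random sets will always hold for every outcome.

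Let $w=(w_0,\ldots,w_{k-1})$ be a word over a finite alphabet. We call $w$ \emph{$b$-spread} if there is a set of at least $k/2$ positions on which no letter occurs more than $b$ times.

\begin{lemma}[Sampling]\label{lem:sampling}
Let $\mathcal W$ be a family of at most $e^E$ words of length $k$ over a finite alphabet $\Sigma$, where $E\ge1$. Suppose that $b>0$, $0<\delta\le1$, and $\delta k\ge8Eb$. Then there is a random set $S\subset\Sigma$ of cost at most $8\delta$ such that every $b$-spread word $w\in\mathcal W$ has $w_j\in S$ for at least $\delta k$ positions $j$.
\end{lemma}

\begin{proof}
If $\delta>1/4$, take $S=\Sigma$. Otherwise include each letter independently with probability $4\delta$. Fix a $b$-spread word and a set of positions as in the definition, and let $Y$ count those positions whose letter is included. Then $Y/b$ is a sum of independent variables with values in $[0,1]$, and $\mu=\mathbb EY\ge2\delta k$. Chernoff's inequality gives
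\[
 \Pr(Y<\delta k)\le\Pr(Y<\mu/2)\le e^{-\mu/(8b)}\le e^{-2E}.
\]
The required property therefore holds with probability at least $1-e^{-E}>1/2$. Conditioning on it at most doubles the cost.
\end{proof}

For a positive integer $K$ and a point $y$ of $\R^d$ or $(\R/\Z)^d$, put
\[
 \cell_K(y)=\bigl(\lfloor K\{y_i\}\rfloor\bigr)_{i}\in[K]_0^d.
\]
In the rest of this section, $D\ge1$ and $k>2D$ are integers. A \emph{curve} is a vector $y$ of $d$ real polynomials in one variable, each of degree at most $D$. Its \emph{$K$-word} is $(\cell_K(y(j)))_{j\in[k]_0}$. There are few such words, however large the coefficients may be.

\begin{lemma}\label{lem:count}
Curves in $\R^d$ have at most $(Kk^{D+1})^{d(D+1)}$ distinct $K$-words.
\end{lemma}

\begin{proof}
It suffices to treat $d=1$. Write $y(j)=\sum_{a=0}^Dc_a\binom ja$. Reducing the $c_a$ modulo $1$ does not change the word, so assume $0\le c_a<1$. Then $0\le y(j)<(j+1)^D\le k^D$ for $j\in[k]_0$. Consider the hyperplanes
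\[
 Ky(j)=v\qquad(j\in[k]_0,\quad v\in\Z,\quad1\le v<Kk^D)
\]
in the coefficient space $\R^{D+1}$. Increasing $c_0$ slightly moves the coefficient vector off all of them without changing any $\lfloor Ky(j)\rfloor$. The region containing the new vector determines these integers, and hence the word. An arrangement of $h$ hyperplanes in $\R^{D+1}$ has at most $\sum_{a\le D+1}\binom ha\le(h+1)^{D+1}$ regions, and here $h<Kk^{D+1}$.
\end{proof}

A curve whose word is not $D$-spread visits some cell $D+1$ times. We show next that such a curve is close to a rational one.

\begin{lemma}[Repeated cells]\label{lem:rational}
Put $B=k^{3D^2}$. If some letter occurs at least $D+1$ times in the $K$-word of a curve $y$, then
\[
 y(X)=y(0)+\rho(X)+\xi(X),
\]
where $\rho$ and $\xi$ are curves vanishing at $0$, the curve $\Delta\rho$ has integer coefficients for some positive integer $\Delta\le B$, and $\|\xi(j)\|_\infty\le B/K$ for all $j\in[k]_0$.
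\end{lemma}

\begin{proof}
Let the letter occur at $j_0<\cdots<j_D$. For $1\le a\le D$, write $y(j_a)=y(j_0)+v_a+\xi_a$ with $v_a\in\Z^d$ and $\|\xi_a\|_\infty<1/K$. Let $\lambda_a(X)=\prod_{b\ne a}(X-j_b)/(j_a-j_b)$ be the Lagrange polynomials for these nodes. Interpolation gives the stated decomposition with
\[
 \rho=\sum_{a=1}^Dv_a\bigl(\lambda_a-\lambda_a(0)\bigr),\qquad
 \xi=\sum_{a=1}^D\xi_a\bigl(\lambda_a-\lambda_a(0)\bigr).
\]
The integer $\Delta=\prod_{a<b}(j_b-j_a)\le k^{D(D+1)/2}\le B$ clears all denominators in the $\lambda_a$. Since $|\lambda_a(j)|\le k^D$ on $[k]_0$, we have $\|\xi(j)\|_\infty\le2Dk^D/K\le B/K$ there.
\end{proof}

A polynomial may take very few values modulo an integer with many small prime factors. Once small primes are excluded, it takes nearly as many values as possible.

\begin{lemma}[Periods without small primes]\label{lem:rough}
Let $8D\log k\le R<k$, and let $q>1$ be an integer all of whose prime factors exceed $R$. Let $g$ be a curve with integer coefficients and $g(0)=0$, and suppose that no prime factor of $q$ divides every coefficient of $g$. Put $m=\min\{q,k\}$. Then the word $(g(j)\bmod q)_{j\in[k]_0}$ is $b$-spread for
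\[
 b=\frac{2k}m\,m^{2\log D/\log R}.
\]
\end{lemma}

\begin{proof}
Let $q'$ be the least divisor of $q$ with $q'\ge m$, and let $\omega$ be its number of distinct prime factors. Dividing $q'$ by one prime gives an integer below $m$, so $R^{\omega-1}<m$. Also $R<m$, and hence
\begin{equation}\label{eq:omega}
 \omega\le\frac{2\log m}{\log R}\le2\log k.
\end{equation}

For each prime $\pi\mid q'$, choose a coordinate $g_\pi$ of $g$ that is nonzero modulo $\pi$. Its constant term is zero and its degree is less than $\pi$, so its derivative $g_\pi'$ is also nonzero modulo $\pi$. Call $j\in[k]_0$ \emph{regular} if $\pi\nmid g_\pi'(j)$ for every $\pi\mid q'$. By~\eqref{eq:omega}, the number of positions that are not regular is at most
\[
 \omega D(k/R+1)\le2\omega Dk/R\le k/2.
\]

Now fix a value of $g(j)$ modulo $q$. If $\pi^a$ exactly divides $q'$, this fixes $g_\pi(j)$ modulo $\pi^a$. The resulting congruence has at most $D$ solutions modulo $\pi$. By Hensel's lemma, each solution with $\pi\nmid g_\pi'(j)$ has exactly one lift modulo $\pi^a$. The regular positions with the given value therefore lie in at most $D^\omega$ residue classes modulo $q'$. Each class contains at most $\lceil k/m\rceil\le2k/m$ positions, and $D^\omega\le m^{2\log D/\log R}$ by~\eqref{eq:omega}.
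\end{proof}

Finally we record the Behrend--Rankin step in the form we need. For $x\in\F_p$, the fraction $x/p$ is well defined modulo $1$.

\begin{lemma}[Squared digits]\label{lem:squares}
Let $p$ be prime, let $M,s$ be positive integers with $M^s\ge p$, and let $\beta_0,\ldots,\beta_s\in[0,1)$. For $x\in\F_p$, define
\[
 z_i(x)=\{M^ix/p+\beta_i\}-\beta_i\quad(0\le i\le s),\qquad
 F(x)=\sum_{i=0}^{s-1}\bigl(Mz_i(x)-z_{i+1}(x)\bigr)^2.
\]
Then $F$ takes integer values in $[0,sM^2]$.

Suppose that $x_0,\ldots,x_{k-1}\in\F_p$ are not all equal and that each $z_i(x_j)$ is given by a real polynomial in $j$ of degree at most $D$. Then for every prime $p'>\max\{sM^2,k\}$, there is a nonconstant $Q\in\F_{p'}[X]$ of degree at most $2D$ with $Q(j)=F(x_j)\bmod p'$ for all $j\in[k]_0$.
\end{lemma}

\begin{proof}
We have $z_i(x)\equiv M^ix/p\pmod1$ and $|z_i(x)|<1$. Thus each \emph{digit} $d_i=Mz_i-z_{i+1}$ is an integer of absolute value at most $M$, which proves the first assertion.

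The digits determine $x$. Indeed, $\sum_{i<s}d_iM^{-i-1}=z_0-M^{-s}z_s$, and $z_s$ takes values in a half-open interval of length $1$. If $x$ and $x'$ have the same digits, then $|z_0(x)-z_0(x')|<1/p$, so $x=x'$.

It follows that the polynomials $j\mapsto d_i(x_j)$ are not all constant. Leading terms cannot cancel in a sum of real squares, so $F(x_j)$ is given by a nonconstant polynomial of degree at most $2D$. As $k>2D$, its values on $[k]_0$ are not all equal. They are integers, so this polynomial is an integer combination of the $\binom Xa$ with $a\le2D$, and it can be reduced modulo $p'$. The reduction is nonconstant because the values lie in $[0,p')$.
\end{proof}

\section{The Construction}\label{sec:construction}

All three theorems follow from the next proposition. In it, $t$ is the number of Behrend--Rankin steps, the lengths in the recursion are powers of $V$, and the dilation removes the primes up to $V^r$.

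\begin{proposition}\label{prop:main}
Let $t,n_*\ge1$, $r\ge5$, and $V\ge2$ be integers, put $k_*=V^{n_*+r+2}$, and let $p>k_*$ be prime. Suppose that
\begin{equation}\label{eq:hyp}
 V\ge100\cdot8^t(\log p)^{1/t}\log k_*,\qquad V^{-1+4/r}\le\gamma\le\frac12.
\end{equation}
Then there is a random subset of $\F_p$ of cost at most
\[
 (33tn_*)^{\lceil n_*/r\rceil}\gamma^{n_*}
\]
that contains at least $\gamma^{n_*}k_*$ terms of every $k_*$-term progression of nonzero difference in $\F_p$.
\end{proposition}

\begin{proof}
Put
\[
 s=\lceil4(\log p)^{1/t}\rceil\le5(\log p)^{1/t},\qquad R=V^r,\qquad k_n=V^{n+r+2}\quad(0\le n\le n_*).
\]
By~\eqref{eq:hyp}, for all these $n$,
\begin{equation}\label{eq:sizes}
 V\ge20\cdot8^ts\log k_*,\qquad\gamma^nk_n\ge RV^2.
\end{equation}

\emph{The primes.} Let $p_0=p$. Given $p_u$ with $u<t$, put $M_u=\lceil p_u^{1/s}\rceil\le2p_u^{1/s}$, and use Bertrand's postulate to choose a prime $p_{u+1}$ with
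\[
 sM_u^2k_*<p_{u+1}\le2sM_u^2k_*.
\]
All these primes exceed $k_*$. Since $8s\le k_*$, we have $\log p_{u+1}\le(2/s)\log p_u+2\log k_*$. Iterating and using $s\ge4$ gives
\begin{equation}\label{eq:lastprime}
 \log p_t\le(2/s)^t\log p+4\log k_*\le5\log k_*.
\end{equation}

\emph{The inductive statement.} For $0\le u\le t$ and $0\le n\le n_*$, we construct a random set $A_{u,n}\subset\F_{p_u}$ such that
\begin{equation}\label{eq:goal}
 \bigl|\{j\in[k_n]_0:P(j)\in A_{u,n}\}\bigr|\ge\gamma^nk_n
\end{equation}
for every nonconstant $P\in\F_{p_u}[X]$ of degree at most $2^u$. Its cost will be at most $c(u,n)\gamma^n$, where $c(u,0)=1$ and, for $n\ge1$,
\begin{equation}\label{eq:recurrence}
 c(t,n)=8,\qquad c(u,n)=9+c(u+1,n)+16\sum_{a=\min\{n,r\}}^nc(u,n-a)\quad(u<t).
\end{equation}

This suffices. To see why, put $\Gamma=33tn_*$. Each index in the sum satisfies $\lceil(n-a)/r\rceil\le\lceil n/r\rceil-1$, so induction on $n$ gives, for $n\ge1$,
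\[
 c(u,n)\le8+t\bigl(9+16n\Gamma^{\lceil n/r\rceil-1}\bigr)\le\Gamma^{\lceil n/r\rceil}.
\]
Hence $A_{0,n_*}$ is the required set.

We construct the sets in increasing order of $n$ and, for each $n$, in decreasing order of $u$. For $n=0$, take $A_{u,0}=\F_{p_u}$. For $n\ge1$ and $u=t$, put $D=2^t$. The words $(P(j))_{j\in[k_n]_0}$ are $D$-spread, since a nonconstant $P$ takes each value at most $D$ times. By~\eqref{eq:lastprime}, there are at most $p_t^{D+1}\le\exp(10D\log k_*)$ of them. By~\eqref{eq:sizes}, $\gamma^nk_n\ge80D^2\log k_*$. Lemma~\ref{lem:sampling} with $\delta=\gamma^n$ therefore supplies $A_{t,n}$.

\emph{Two maps to the torus.} Now let $n\ge1$ and $u<t$, and abbreviate
\[
 k=k_n,\qquad D=2^u,\qquad M=M_u,\qquad B=k^{3D^2},\qquad\eta=B^{-3}.
\]
Note that $k>R\ge V\ge8D\log k$. Define
\[
 L=\prod_{\substack{\pi\le R\\\pi\ {\rm prime}}}\pi^{\lfloor\log B/\log\pi\rfloor}\le B^R,\qquad K=LB^4.
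\]
If $1\le\Delta\le B$, then $\Delta/\gcd(\Delta,L)$ has no prime factor at most $R$. Since $p_u>R$, there is an integer $\bar L$ with $L\bar L\equiv1\pmod{p_u}$. Choose $\beta\in[0,1)^{s+1}$ uniformly at random, and define $\Psi,\Phi:\F_{p_u}\to(\R/\Z)^{s+1}$ by
\[
 \Psi(x)=\left(\frac{\bar LM^ix}{p_u}\right)_{0\le i\le s},\qquad
 \Phi(x)=L\Psi(x)+\beta=\left(\frac{M^ix}{p_u}+\beta_i\right)_{0\le i\le s}.
\]
We use the fine cells $\cell_K$ for $\Psi$ and the coarse cells $\cell_B$ for $\Phi$.

Put $E=20sD^3\log k$. Since $D\le2^{t-1}$, \eqref{eq:sizes} gives $8E\le V$. We have $(s+1)(D+1)\le4sD$ and
\[
 \log(Bk^{D+1})\le5D^2\log k,\qquad\log(Kk^{D+1})\le(3R+14)D^2\log k\le5RD^2\log k.
\]
By Lemma~\ref{lem:count}, curves in $\R^{s+1}$ have at most $e^E$ distinct $B$-words and at most $e^{RE}$ distinct $K$-words. These two families of words do not depend on $\beta$.

\emph{The four parts of the set.} Apply Lemma~\ref{lem:sampling} to the $K$-words with $b=D$ and $\delta=\gamma^n$. This is allowed because $\gamma^nk\ge RV^2\ge8RED$. It gives a random set $S$ of fine cells, of cost at most $8\gamma^n$, that contains the letters at $\gamma^nk$ or more positions of every $D$-spread $K$-word.

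For each $a$ with $\min\{n,r\}\le a\le n$, apply the same lemma to the $B$-words with $\delta=2\gamma^a\le1$ and
\[
 b_a=2\gamma^ak/V.
\]
This is allowed because $8E\le V$. It gives a random set $S_a$ of coarse cells, of cost at most $16\gamma^a$, that contains the letters at $2\gamma^ak$ or more positions of every $b_a$-spread $B$-word.

Take $\beta$, $S$, the $S_a$, and copies of the previously constructed sets to be mutually independent. Let $F$ be the function of Lemma~\ref{lem:squares} for $p_u$, $M$, $s$, and $\beta$. We define $A_{u,n}$ to be the union of
\[
\begin{aligned}
 T_1&=\{x:\cell_K(\Psi(x))\in S\},\\
 T_2&=\{x:\text{some coordinate of $\Phi(x)$ is within $2\eta$ of a multiple of $1/B$}\},\\
 T_3&=\{x:F(x)\bmod p_{u+1}\in A_{u+1,n}\},\\
 T_4&=\bigcup_{a=\min\{n,r\}}^n\{x\in A_{u,n-a}:\cell_B(\Phi(x))\in S_a\}.
\end{aligned}
\]
The cost of $T_1$ is at most $8\gamma^n$. For each $x$, the point $\Phi(x)$ is uniformly distributed, so the cost of $T_2$ is at most $4(s+1)\eta B\le1/k\le\gamma^n$. After conditioning on $\beta$, independence bounds the costs of $T_3$ and $T_4$ by
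\[
 c(u+1,n)\gamma^n\qquad\text{and}\qquad\sum_a16\gamma^a\cdot c(u,n-a)\gamma^{n-a},
\]
respectively. The total is at most $c(u,n)\gamma^n$ by~\eqref{eq:recurrence}.

It remains to prove~\eqref{eq:goal}. Fix an outcome of all the random choices and a nonconstant $P\in\F_{p_u}[X]$ of degree at most $D$.

\emph{Finding a period.} Lifting the coefficients of $P$ to integers gives a curve $y$ with $y(j)\equiv\Psi(P(j))\pmod1$. If no letter occurs more than $D$ times in its $K$-word, then $P(j)\in T_1$ for at least $\gamma^nk$ positions, and we are done.

Otherwise take $\rho$, $\xi$, and $\Delta$ from Lemma~\ref{lem:rational}. Let $q$ be the least common denominator of the coefficients of $L\rho$, and put $g=qL\rho$. Multiplying the decomposition of $y$ by $L$ gives
\begin{equation}\label{eq:period}
 \Phi(P(j))\equiv\Phi(P(0))+\frac{g(j)}q+L\xi(j)\pmod1,\qquad\|L\xi(j)\|_\infty\le\eta
\end{equation}
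for all $j\in[k]_0$. The integer $q$ divides $\Delta/\gcd(\Delta,L)$, so $q\le B$ and every prime factor of $q$ exceeds $R$. The curve $g$ has integer coefficients and vanishes at $0$. By minimality of $q$, no prime factor of $q$ divides all its coefficients.

\emph{Period one.} Suppose that $q=1$, so that the term $g(j)/q$ can be omitted from~\eqref{eq:period}. If a coordinate of $\Phi(P(0))$ is within $\eta$ of an integer, then $P(j)\in T_2$ for all $j\in[k]_0$. Otherwise adding $L\xi(j)$ moves no coordinate across an integer. In the notation of Lemma~\ref{lem:squares}, this means that
\[
 \bigl(z_i(P(j))\bigr)_{0\le i\le s}=\bigl(z_i(P(0))\bigr)_{0\le i\le s}+L\xi(j)\qquad(j\in[k]_0)
\]
as real vectors. The values $P(j)$ are not all equal, since $D<k<p_u$. By that lemma, $F(P(j))\bmod p_{u+1}$ is given by a nonconstant polynomial of degree at most $2^{u+1}$. Property~\eqref{eq:goal} for $A_{u+1,n}$ now shows that $P(j)\in T_3$ for at least $\gamma^nk$ positions.

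\emph{Large periods.} Suppose that $q>1$, so that $q>R$. Put
\[
 m=\min\{q,k\},\qquad a=\min\left\{n,\left\lceil\frac{\log q}{\log V}\right\rceil\right\}.
\]
Then $\min\{n,r\}\le a\le n$, $m>V^r$, and $V^a\le Vm$. Consider the $B$-word
\[
 w_j=\cell_B\left(\Phi(P(0))+\frac{g(j)}q\right)\qquad(j\in[k]_0).
\]
Since $q\le B$, we have $w_j=w_{j'}$ if and only if $g(j)\equiv g(j')\pmod q$. Since $D\le V$, we have $\log D/\log R\le1/r$. Lemma~\ref{lem:rough} therefore shows that $w$ is $2km^{-1+2/r}$-spread. On the other hand, \eqref{eq:hyp} gives
\[
 \gamma^a\ge(Vm)^{-1+4/r}\ge V^{-1}m^{2/r}\cdot m^{-1+2/r}\ge Vm^{-1+2/r}.
\]
Hence $w$ is $b_a$-spread, and the set
\[
 J=\{j\in[k]_0:w_j\in S_a\}
\]
has at least $2\gamma^ak$ elements.

If $P(j)\notin T_2$, then~\eqref{eq:period} gives $\cell_B(\Phi(P(j)))=w_j$. Consequently, every $j\in J$ with $P(j)\in A_{u,n-a}$ has $P(j)\in T_2\cup T_4$. We count such $j$. If $a=n$, then $A_{u,n-a}=\F_{p_u}$, and every element of $J$ qualifies.

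If $a<n$, then $q\le V^a$. The word $w$ has period $q$, so $J$ is a union of residue classes modulo $q$ within $[k]_0$. Each class has at least $\lfloor k/q\rfloor\ge k_{n-a}$ elements. At least half of it can therefore be covered by disjoint \emph{blocks}, each consisting of $k_{n-a}$ consecutive elements of the class. On a block beginning at $j_0$, the values of $P$ are the first $k_{n-a}$ values of $P(j_0+qX)$. This polynomial has degree at most $D$, and it is nonconstant because $q<p_u$. By~\eqref{eq:goal} for $A_{u,n-a}$, a fraction at least $\gamma^{n-a}$ of each block qualifies. The number of qualifying positions is thus at least
\[
 \tfrac12|J|\gamma^{n-a}\ge\gamma^nk.
\]
This proves~\eqref{eq:goal} in every case and completes the induction.
\end{proof}

\section{The Upper Bounds}\label{sec:bounds}

Suppose that $p>N$ is prime and that a random set $A\subset\F_p$ has cost at most $\delta$. Some outcome then has $|A|\le\delta p$. Regarding $[N]_0$ as a subset of $\F_p$, some outcome also has $|A\cap[N]_0|\le\delta N$. Nonconstant progressions in $[N]_0$ have nonzero difference modulo $p$, so it remains to choose the parameters in Proposition~\ref{prop:main}.

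\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:prime}]
Let $p\ge17$ be prime, let $2\le k<p$, and put $\Lambda=\log\log p>1$. We construct a random subset of $\F_p$ that meets every $k$-term progression of nonzero difference and has cost at most
\begin{equation}\label{eq:target}
 \frac1k\exp\left(O\bigl((\log k)^{1/2}\Lambda^{1/4}\bigr)\right).
\end{equation}
This proves Theorem~\ref{thm:prime}. Taking $N<p\le2N$ gives the upper bound in Theorem~\ref{thm:main}, and its last assertion then follows from~\eqref{eq:trivial}.

Suppose first that $\log k\ge\Lambda^{3/2}$. There are fewer than $p^2$ progressions, and each is a $1$-spread word over $\F_p$. Apply Lemma~\ref{lem:sampling} with $\delta=16(\log p)/k$, or take all of $\F_p$ if this number exceeds $1$. The cost is at most $128e^\Lambda/k$. This satisfies~\eqref{eq:target}, because $\Lambda\le(\log k)^{1/2}\Lambda^{1/4}$.

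Now suppose that $\log k<\Lambda^{3/2}$, and put
\[
 t=\lceil\sqrt\Lambda\rceil,\qquad
 V=\left\lceil100\cdot8^te^{\sqrt\Lambda}\Lambda^{3/2}\right\rceil,\qquad
 h=\left\lfloor\frac{\log k}{\log V}\right\rfloor.
\]
Since $\log V\ll\sqrt\Lambda$, it is enough to obtain cost at most $k^{-1}\exp(8\sqrt{\log k\log V})$. If $h<25$, this quantity exceeds $1$, and we take all of $\F_p$. Otherwise put
\[
 r=\lfloor\sqrt h\rfloor\ge5,\qquad n_*=h-r-2,\qquad\gamma=V^{-1+4/r}.
\]
Then $k_*=V^h\le k<p$, and~\eqref{eq:hyp} holds. We have $33tn_*\le33t\log k\le V$. We also have $n_*\le r(r+1)$, because $h\le r^2+2r$. Proposition~\ref{prop:main} gives a set meeting every $k_*$-term progression, and hence every $k$-term progression, at cost at most
\[
 V^{r+1}\cdot V^{-n_*+4(r+1)}=V^{-h+6r+7}\le\frac{V^{6r+8}}k\le\frac{V^{8r}}k.
\]
Since $r\log V\le\sqrt{\log k\log V}$, this is the required bound.
\end{proof}

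\begin{proof}[Proof of Theorem~\ref{thm:multiple}]
The lower bound is~\eqref{eq:trivial}. For the upper bound we may assume that $k$ is large in terms of $\varepsilon$, since otherwise the whole interval will do. Choose a prime $p$ with $N<p\le2N$, and put
\[
 r=\left\lceil\frac8\varepsilon\right\rceil,\qquad
 h=\left\lceil\frac{4(r+2)}\varepsilon\right\rceil,\qquad
 n_*=h-r-2,\qquad
 t=\left\lceil\frac{2h}\varepsilon\right\rceil.
\]
These four integers depend only on $\varepsilon$. Let
\[
 V=\lfloor k^{1/h}\rfloor,\qquad\gamma=(2\ell/k)^{1/n_*},
\]
so that $k_*=V^h\le k<p$. If $\gamma>1/2$, then $N\le2^{n_*+1}\ell N/k$, and the whole interval again suffices. Assume therefore that $\gamma\le1/2$.

We check the rest of~\eqref{eq:hyp}. Since $\log p\le2\log N\le2k^{1/\varepsilon}$, we have $(\log p)^{1/t}\le2k^{1/(2h)}$. The condition on $V$ thus holds for large $k$. Moreover,
\[
 n_*(1-4/r)\ge h(1-\varepsilon/4)(1-\varepsilon/2)\ge h(1-3\varepsilon/4).
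\]
For large $k$ this gives $V^{-n_*(1-4/r)}\le k^{-1+\varepsilon}\le\gamma^{n_*}$, which is the lower bound on $\gamma$.

Every $k$-term progression contains $\lfloor k/k_*\rfloor\ge k/(2k_*)$ disjoint $k_*$-term progressions. The set from Proposition~\ref{prop:main} therefore contains at least $\gamma^{n_*}k/2=\ell$ of its terms. Its cost is at most $2(33tn_*)^{\lceil n_*/r\rceil}\ell/k=O_\varepsilon(\ell/k)$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Behrend}
F.~A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Natl. Acad. Sci. USA} \textbf{32} (1946), 331--332.

\bibitem{BrownFreedman}
T.~C. Brown and A.~R. Freedman, Small sets which meet all the $k(n)$-term arithmetic progressions in the interval $[1,n]$, \emph{J. Combin. Theory Ser. A} \textbf{51} (1989), 244--249.

\bibitem{ErdosTuran}
P.~Erd\H{o}s and P.~Tur\'an, On some sequences of integers, \emph{J. London Math. Soc.} \textbf{11} (1936), 261--264.

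\bibitem{FoxHunter}
J.~Fox and Z.~Hunter, Three-color van der Waerden numbers grow super-exponentially, arXiv:2606.02541 (2026).

\bibitem{Gowers}
W.~T. Gowers, A new proof of Szemer\'edi's theorem, \emph{Geom. Funct. Anal.} \textbf{11} (2001), 465--588.

\bibitem{Korsky}
S.~Korsky, Hitting arithmetic progressions at the square-root scale, arXiv:2606.01780 (2026).

\bibitem{OBryant}
K.~O'Bryant, Sets of integers that do not contain long arithmetic progressions, \emph{Electron. J. Combin.} \textbf{18} (2011), Paper 59.

\bibitem{OpenAIvdW}
OpenAI, Quantitative superexponential bounds for van der Waerden numbers, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{OpenAIAP}
OpenAI, Quasipolynomial bounds for arithmetic progressions, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Rankin}
R.~A. Rankin, Sets of integers containing not more than a given number of terms in arithmetical progression, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{65} (1961), 332--344.

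\bibitem{Shakan}
G.~Shakan, A large gap in a dilate of a set, \emph{SIAM J. Discrete Math.} \textbf{34} (2020).

\bibitem{Szemeredi}
E.~Szemer\'edi, On sets of integers containing no $k$ elements in arithmetic progression, \emph{Acta Arith.} \textbf{27} (1975), 199--245.

\bibitem{Truss}
J.~K. Truss, Small sets which meet all the $n$-term arithmetic progressions in the interval $[1,n^2]$, \emph{Bull. London Math. Soc.} \textbf{23} (1991), 123--127.

\bibitem{Xu}
X.~Xu, A generalization of sets without long arithmetic progressions based on Szekeres algorithm, \emph{J. Number Theory} \textbf{133} (2013).

\end{thebibliography}

\end{document}
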